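\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,times}
\usepackage[colorlinks]{hyperref}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\II{\mathcal I}
\def\eps{\varepsilon}
\def\Ent{\mathrm{Ent}}
\def\Var{\mathrm{Var}}
\def\OP{\mathrm{OP}}
\def\ones{\mathbf 1}
\def\lc{\lambda_\Delta}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Optimal mixing for the hardcore model:\\ A short and self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Eldan, and independently Chen, Feng, Yin and Zhang, proved that Glauber dynamics for the hardcore model mixes in $e^{O(1/\delta)}\,n\log n$ steps, on graphs of arbitrary degree, when the fugacity is at most $1-\delta$ times the tree-uniqueness threshold. Both proofs rest on two imported theorems: (i) spectral independence up to the threshold and (ii) a modified log-Sobolev inequality at small fugacity. We give a short proof from first principles. Its main step compares the generating function of the model with that of independent Poisson variables, and gives entropic stability with a constant that tends to $1$ as the fugacity tends to $0$. This makes (ii) unnecessary, together with the annealing argument built around it, and a direct induction supplies what is needed of (i). The resulting bound is polynomial in $1/\delta$.
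\end{abstract}

\section{Introduction}
Let $G$ be a graph on a set $V$ of $n$ vertices, with maximum degree $\Delta\ge3$. Consider the task of sampling from the \textbf{hardcore model} with fugacity $\lambda>0$, which is the probability measure $\nu(I)\propto\lambda^{|I|}$ on the independent sets of $G$.

The simplest Markov chain for this task is the \textbf{Glauber dynamics}. At each step it selects a uniformly random vertex $v$ and tosses a coin which shows heads with probability $\lambda/(1+\lambda)$. If the coin shows heads and no neighbor of $v$ is occupied, then $v$ becomes occupied; otherwise it becomes vacant. The transition kernel $P$ is reversible with respect to $\nu$. We write $t_{\mathrm{mix}}(P,\eps;\mu_0)$ for the number of steps needed to come within total-variation distance $\eps$ of $\nu$ from the initial law $\mu_0$.

The relevant threshold for $\lambda$ is the critical fugacity of the $\Delta$-regular tree,
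$$
\lc:=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}.
$$
Below it, the mixing time was determined in several stages:
\begin{itemize}
\item Anari, Liu and Oveis Gharan \cite{ALO} obtained a polynomial bound, by introducing spectral independence.
\item Chen, Liu and Vigoda \cite{CLV20,CLV21} obtained $O(n\log n)$ for bounded $\Delta$.
\item For unbounded $\Delta$, Chen, Feng, Yin and Zhang \cite{CFYZ21} found the order of the spectral gap, and Anari, Jain, Koehler, Pham and Vuong \cite{EI2} obtained $O(n\log n)$ for a modified chain.
\item Chen and Eldan \cite{CE}, and independently Chen, Feng, Yin and Zhang \cite{CFYZ22}, obtained $O(n\log n)$ for the Glauber dynamics itself, uniformly in $\Delta$.
\end{itemize}
This paper gives a simpler proof of the last result, which is the leading application of the localization framework \cite[Section 5.3]{CE}.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that the following holds. Let $\delta,\eps\in(0,1)$ and $0<\lambda\le(1-\delta)\lc$. Then for every law $\mu_0$ on the independent sets of $G$,
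$$
t_{\mathrm{mix}}(P,\eps;\mu_0)\le(2/\delta)^c\,n\log(n/\eps)\le e^{c/\delta}\bigl(n\log n+3n\log(1/\eps)\bigr).
$$
\end{theorem}
The rightmost expression is the bound of \cite{CE}. The proof assumes no earlier result on the hardcore model or on localization schemes. Beyond calculus and linear algebra, it uses Pinsker's inequality and the variational formula for entropy. We make no attempt to optimize the constants, which are large.

\subsection{Review of the proof and ideas}
\begin{itemize}
\item Sample $X\sim\nu$, hide each of its elements with probability $s$, and reveal the others. The hidden part is again a hardcore model, with fugacity $s\lambda$. Let $h(s)$ be the expected entropy of a test function given what was revealed. Then $h(1)$ is the full entropy, $h(0)=0$, and $h'(0)$ is controlled by the Dirichlet form of $P$.
\item Entropic stability with constant $\alpha$ gives $sh'(s)\le\alpha h(s)$. For a fixed $\alpha>1$ this says nothing about $h'(0)$, so one has to stop at some $s>0$ and finish by other means. We prove it with $\alpha=1+O_\delta(s)$. Then $h(s)/s$ grows by a bounded factor over the \emph{whole} interval $(0,1]$, which is already a modified log-Sobolev inequality (MLSI).
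\item To obtain this constant, we bound the log-partition function, as a function of the vertex fugacities, by its tangent plane plus an error. Below $\lc$ the error is quadratic, because the Hessian is bounded there. Beyond $\lc$ it is at most linear, because all partial derivatives lie in $[0,1]$. A single Hellinger-type term covers both ranges, and it cancels exactly in the passage to entropy.
\end{itemize}

\subsection{Related techniques}
\subsubsection*{The two existing proofs}
The process above is, up to a change of time, the negative-fields localization of \cite{CE}, which goes back to the field dynamics of \cite{CFYZ21}. The plan of controlling the loss of entropy along it by entropic stability is also taken from \cite{CE}. There, stability is derived from spectral independence by coupling two pinning processes. The process is stopped at fugacity of order $1/(2\Delta)$, where an MLSI is imported from the theory of entropic Ricci curvature \cite{EHMT}, and an annealing theorem carries that inequality back to $\nu$. The proof in \cite{CFYZ22} has the same two inputs, and connects them through block factorization for a sequence of lifted measures. We need neither the coupling, the annealing theorem, the lifting, nor the small-fugacity MLSI.

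\subsubsection*{Generating functions}
The duality between entropic independence and bounds on a generating function is due to \cite{EI1}. The idea of proving such a bound on a box of subcritical fugacities, and then extending it by means of estimates on marginals, appears in \cite{CFYZ22} under the name of product domination. The constant obtained there is at least $2$. Our contribution is the form of the bound in Lemma \ref{lem:gen}, its short proof, and the constant $1+O_\delta(s)$ that it yields.

\subsubsection*{Running the localization to the end}
Chen, Chen, Chen, Yin and Zhang \cite{CCCYZ} showed that the field dynamics degenerates to continuous-time Glauber dynamics as $s\to0$. Chen and Wang \cite{CW} use this limit to prove inequalities of the form \eqref{eq:wu} below, a form introduced by Wu \cite{Wu} for Poisson measures. The MLSI criteria of \cite{CCCYZ,CW} require a strongly log-concave generating function, which for the hardcore model means that $G$ is a disjoint union of cliques. The short Bochner-type argument of \cite{GJ} gives a spectral gap under an eigenvalue condition on $G$, but not an MLSI. Our polynomial dependence on $\delta$ comes from integrating a fugacity-dependent bound along the process, as was done in \cite{CCYZ} to treat the critical point.

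\subsubsection*{Correlation decay}
Lemma \ref{lem:hess} is a variant of the spectral independence bound of \cite{CLV20}, and its proof is a condensed form of the known method. The recursion is that of Weitz \cite{Weitz}, and the square root in the induction hypothesis corresponds to the potential function of Li, Lu and Yin \cite{LLY}.

\subsection*{Summary of notation}
\begin{itemize}
\item $N[v]$ consists of $v$ and its neighbors. We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$.
\item $\II_U$ is the family of independent sets contained in $U\subseteq V$. For $S\in\II_V$, the set of vertices that can be added to $S$ is $V_S:=V\setminus\bigcup_{v\in S}N[v]$.
\item $Z_U(x):=\sum_{I\in\II_U}\prod_{v\in I}x_v$ is the \textbf{partition function}, and $\nu_{U,a}(I):=a^{|I|}/Z_U(a\ones)$ for $I\in\II_U$. Thus $\nu=\nu_{V,\lambda}$.
\item $\Ent_\mu[f]:=\EE_\mu[f\log f]-\EE_\mu[f]\log\EE_\mu[f]$, and $\Phi(\alpha,\beta):=\alpha\log(\alpha/\beta)-\alpha+\beta\ge0$.
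\item $d:=\Delta-1\ge2$. Since $d\lc=(1+\frac1{d-1})^{d+1}$ decreases in $d$, we have
\begin{equation}\label{eq:num}
d\lc\le8,\qquad\lc\le4,\qquad(\Delta+1)\lc\le16.
\end{equation}
\end{itemize}

\section{Conservation of entropy along the localization}\label{sec:loc}
In this section we derive a functional inequality for $\nu$ from the following estimate, whose proof is given in Section \ref{sec:stab}.

\begin{theorem}[Entropic stability]\label{thm:stab}
There is a universal constant $C>0$ such that, with $\kappa(a):=Ca/(\lc-a)$, the following holds. Let $U\subseteq V$, $0<a<\lc$ and $X\sim\nu_{U,a}$. Then for all $f:\II_U\to(0,\infty)$,
$$
\sum_{v\in U}\PP(v\in X)\,\Phi\bigl(\EE[f(X)\mid v\in X],\,\EE[f(X)]\bigr)\le(1+\kappa(a))\,\Ent_{\nu_{U,a}}[f].
$$
\end{theorem}

Its essential feature is that $\kappa(a)/a$ is integrable at $0$, which leads to the next theorem.

\begin{theorem}\label{thm:wu}
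If $0<\lambda\le(1-\delta)\lc$, then for all $f:\II_V\to(0,\infty)$,
\begin{equation}\label{eq:wu}
\delta^{C}\,\Ent_\nu[f]\le\sum_{S\in\II_V}\sum_{v\in V_S}\nu(S+v)\,\Phi\bigl(f(S+v),f(S)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
For $S\in\II_V$ and $s\in[0,1]$ define, with sums over independent sets $I$,
$$
A_s(S):=\sum_{I\supseteq S}s^{|I\setminus S|}\nu(I)f(I),\qquad B_s(S):=\sum_{I\supseteq S}s^{|I\setminus S|}\nu(I),\qquad f_s:=A_s/B_s,
$$
and
$$
h(s):=\EE_\nu[f\log f]-\sum_{S\in\II_V}(1-s)^{|S|}A_s(S)\log f_s(S).
$$
Both $A_s(S)$ and $B_s(S)$ are polynomials in $s$ which are positive on $[0,1]$. Hence $h$ is smooth there, with $h(0)=0$ and $h(1)=\Ent_\nu[f]$.

To differentiate $h$, note that $\partial_sA_s(S)=\sum_{v\in V_S}A_s(S+v)$, and likewise for $B_s$. In the terms that come from differentiating $(1-s)^{|I|}$, use the fact that an independent set $I$ has exactly $|I|$ representations $S+v$ with $v\in V_S$. This gives
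\begin{align}
h'(s)&=\sum_S(1-s)^{|S|}\sum_{v\in V_S}\Bigl(A_s(S+v)\log\frac{f_s(S+v)}{f_s(S)}-A_s(S+v)+f_s(S)B_s(S+v)\Bigr)\nonumber\\
&=\sum_S(1-s)^{|S|}\sum_{v\in V_S}B_s(S+v)\,\Phi\bigl(f_s(S+v),f_s(S)\bigr).\label{eq:dh}
\end{align}
In particular, $h'(0)$ is the right-hand side of \eqref{eq:wu}.

Now fix $s\in(0,1)$. Let $X\sim\nu$, and obtain $Y$ by deleting each element of $X$ independently with probability $s$, so that $\PP(X=I,Y=S)=\nu(I)(1-s)^{|S|}s^{|I\setminus S|}$ for $S\subseteq I$. The event $Y=S$ has probability $(1-s)^{|S|}B_s(S)$. Conditionally on it, $X\setminus S$ has the law $\nu_{V_S,s\lambda}$, the mean of $f(X)$ is $f_s(S)$, and for $v\in V_S$,
$$
\PP(v\in X\mid Y=S)=\frac{sB_s(S+v)}{B_s(S)},\qquad\EE[f(X)\mid Y=S,\,v\in X]=f_s(S+v).
$$
It follows that $h(s)$ is the expectation of the entropy of $f(X)$ given $Y$. Apply Theorem \ref{thm:stab} to the measure $\nu_{V_S,s\lambda}$ and the function $f(S\cup\cdot)$, and average over $S=Y$. By \eqref{eq:dh}, the result is
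$$
sh'(s)\le\Bigl(1+\frac{Cs\lambda}{\lc-s\lambda}\Bigr)h(s).
$$
Equivalently, $(1-s\lambda/\lc)^C\,h(s)/s$ is non-increasing. Its limit at $s=0$ is $h'(0)$, and its value at $s=1$ is at least $\delta^C\Ent_\nu[f]$.
\end{proof}

\section{Application to the mixing time}\label{sec:mix}
In this section, norms and inner products are taken with respect to $\nu$. The chain moves from $S+v$ to $S$ with probability $\frac1{n(1+\lambda)}\ge\frac1{5n}$, and
$$
(\alpha-\beta)(\log\alpha-\log\beta)=\Phi(\alpha,\beta)+\Phi(\beta,\alpha)\ge\Phi(\alpha,\beta).
$$
By reversibility, Theorem \ref{thm:wu} therefore gives the MLSI
\begin{equation}\label{eq:mlsi}
\langle(\mathrm{Id}-P)f,\log f\rangle\ge\gamma\,\Ent_\nu[f],\qquad\gamma:=\frac{\delta^C}{5n}.
\end{equation}
We recall its two standard consequences. With $H_t:=e^{t(P-\mathrm{Id})}$, for all $g\ge0$,
\begin{equation}\label{eq:decay}
\Ent_\nu[H_tg]\le e^{-\gamma t}\,\Ent_\nu[g],\qquad\|P^kg-\EE_\nu g\|_2\le e^{-\gamma k/2}\|g\|_2.
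\end{equation}
The first holds because $-\frac{d}{dt}\Ent_\nu[H_tg]$ is the left-hand side of \eqref{eq:mlsi} at $f=H_tg$. For the second, expanding \eqref{eq:mlsi} around $f=1$ shows that the spectral gap is at least $\gamma/2$, and $P$ has no negative eigenvalues since it is an average of conditional expectations.

Two points remain: Theorem \ref{thm:main} concerns discrete time, and the initial entropy is unbounded as $\lambda\to0$. We handle both by running the chain in three blocks.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each block has $k:=\lceil\frac4\gamma\log\frac{11}{\gamma\eps}\rceil\ge n$ steps.

Condition on the event that every vertex is selected in the first block. This event is independent of the coins and fails with probability at most $ne^{-k/n}$. Let $g$ be the density, with respect to $\nu$, of the conditional law at time $k$. The state can be $I$ only if the last coin tossed at each $v\in I$ showed heads, which has probability at most $\lambda^{|I|}$. Hence $g\le Z_V(\lambda\ones)\le5^n$, and $\Ent_\nu[g]\le2n$.

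For the second block, Pinsker's inequality and \eqref{eq:decay} give $\EE_\nu(H_kg-1)_+\le\sqrt n\,e^{-\gamma k/2}$. Set $b:=e\sqrt k$. Keeping one term of the exponential series and using $k!\le b\,(k/e)^k$, we get $P^kg\le b\,H_kg$. We may therefore write
$$
P^kg=g_1+g_2,\qquad g_1:=\min(P^kg,b),\qquad0\le g_2\le b\,(H_kg-1)_+.
$$

For the third block, apply the second bound in \eqref{eq:decay} to $g_1$. Since $\EE_\nu g_1+\EE_\nu g_2=1$,
$$
\tfrac12\|P^{2k}g-1\|_1\le\tfrac12\|P^kg_1-\EE_\nu g_1\|_2+\EE_\nu g_2\le2b\sqrt n\,e^{-\gamma k/2}.
$$
Removing the conditioning, the total-variation distance at time $3k$ is at most
$$
ne^{-k/n}+2e\sqrt{nk}\,e^{-\gamma k/2}\le7k\,e^{-\gamma k/2}\le\frac{11}{\gamma}e^{-\gamma k/4}\le\eps,
$$
where we used $ke^{-\gamma k/4}\le4/(e\gamma)$. Finally, since $n\ge4$,
$$
3k\le120\,\delta^{-C}n\log\bigl(55\,\delta^{-C}n/\eps\bigr)\le(2/\delta)^c\,n\log(n/\eps)
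$$
for a universal $c$. The second inequality of the theorem follows from $2/\delta\le e^{1/\delta}$.
\end{proof}

\begin{remark}
In \cite{CE} the term MLSI refers to contraction of entropy in a single step of $P$. For general chains that property is stronger than \eqref{eq:mlsi}, see \cite{CCGP}. We neither prove nor use it.
\end{remark}

\section{Entropic stability via the partition function}\label{sec:stab}
It remains to prove Theorem \ref{thm:stab}. We do so through two lemmas. The first is the only place where the exact value of $\lc$ matters.

\begin{lemma}\label{lem:hess}
For all $U\subseteq V$, $\eta\in(0,1)$ and $x\in[0,(1-\eta)\lc]^U$,
$$
\|\nabla^2\log Z_U(x)\|_\OP\le\frac{1296}{\eta\lc}.
$$
\end{lemma}

The second turns this local bound into a global one. Without the term involving $\kappa$, it would be an identity for independent Poisson variables with means $m_v$.

\begin{lemma}\label{lem:gen}
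Take $C=12000\,e^{16}$ in the definition of $\kappa$. Let $U\subseteq V$, $0<a<\lc$, $X\sim\nu_{U,a}$ and $m_v:=\PP(v\in X)$. Then for all $z\in(0,\infty)^U$,
$$
\log\EE\Bigl[\prod_{v\in X}z_v^2\Bigr]\le\sum_{v\in U}m_v\bigl(z_v^2-1+\kappa(a)(z_v-1)^2\bigr).
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By homogeneity, assume that $\EE[f(X)]=1$. Put
$$
w_v:=\EE[f(X)\mid v\in X],\qquad\theta:=\frac1{1+\kappa(a)},\qquad z_v:=1+\theta(\sqrt{w_v}-1).
$$
Expanding the squares gives $z_v^2-1+\kappa(a)(z_v-1)^2=\theta(w_v-1)$, and concavity of the logarithm gives $\log z_v^2\ge\theta\log w_v$. Now use the variational inequality $\Ent[f]\ge\EE[f\psi]-\log\EE[e^\psi]$ with $\psi(I)=\sum_{v\in I}\log z_v^2$. By Lemma \ref{lem:gen},
\[
\Ent_{\nu_{U,a}}[f]\ge\sum_vm_v\bigl(w_v\log z_v^2-\theta(w_v-1)\bigr)\ge\theta\sum_vm_v\Phi(w_v,1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gen}]
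Let $F:=\log Z_U$, so that $\partial_vF=Z_{U\setminus N[v]}/Z_U\le1$ on $[0,\infty)^U$, and let $r_v:=\partial_vF(a\ones)=m_v/a$. At fugacity $a$, adding a vertex multiplies a partition function by at most $1+a$. Hence $r_v\ge(1+a)^{-(\Delta+1)}\ge e^{-16a/\lc}$ by \eqref{eq:num}, and so
\begin{equation}\label{eq:r}
1-r_v\le16a/\lc,\qquad a\le e^{16}m_v.
\end{equation}
Define $D(x):=F(x)-F(a\ones)-\sum_vr_v(x_v-a)$. The lemma asserts that, at the point $x_v=az_v^2$, we have $D(x)\le\kappa(a)\sum_vm_v(z_v-1)^2$.

Put $\eta:=1-a/\lc$ and truncate $x$ by setting $y_v:=a\min(z_v,1+\eta/4)^2$. Then $|y_v-a|\le3a|z_v-1|$. Since $(1-\eta)(1+\eta/4)^2\le1-\eta/2$, Lemma \ref{lem:hess} applies with $\eta/2$ on the segment from $a\ones$ to $y$, and Taylor's theorem gives
$$
D(y)\le\frac{1296}{\eta\lc}\cdot9a^2\sum_v(z_v-1)^2.
$$
If $x_v\ne y_v$ then $z_v-1>\eta/4$, so that
$$
0\le x_v-y_v\le a(z_v^2-1)=a\Bigl(1+\frac2{z_v-1}\Bigr)(z_v-1)^2\le\frac{9a}\eta(z_v-1)^2.
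$$
As $\partial_vD\le1-r_v\le16a/\lc$ on all of $[0,\infty)^U$, it follows that
$$
D(x)-D(y)\le\frac{16}{\eta\lc}\cdot9a^2\sum_v(z_v-1)^2.
$$
Add the two bounds, and use $\eta\lc=\lc-a$ and the second inequality in \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hess}]
To a pair $(W,v)$ with $v\in W\subseteq U$ we attach three quantities, evaluated at $x$:
$$
L:=\log\frac{Z_W}{Z_{W-v}}\ge0,\qquad p:=1-e^{-L},\qquad T:=\sum_{u\in U}|\partial_uL|.
$$
Let $u_1,\dots,u_\ell$ be the neighbors of $v$ in $W$, let $W_i:=W\setminus\{v,u_1,\dots,u_{i-1}\}$, and let $L_i,p_i,T_i$ be the quantities attached to $(W_i,u_i)$. Since $v\notin W_i$, the vertex $u_i$ has at most $d$ neighbors in $W_i$. The sum $\Lambda:=\sum_iL_i$ telescopes to $\log(Z_{W-v}/Z_{W\setminus N[v]})$, so the identity $Z_W=Z_{W-v}+x_vZ_{W\setminus N[v]}$ becomes
$$
L=\log(1+R),\qquad R:=x_ve^{-\Lambda}=x_v\prod_i(1-p_i).
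$$
In particular $p=R/(1+R)\le R\le\lc$. Differentiating gives $\nabla L=\frac{e^{-\Lambda}}{1+R}\mathbf e_v-p\sum_i\nabla L_i$, where $\mathbf e_v$ is the coordinate vector of $v$. Therefore
\begin{equation}\label{eq:T}
T\le1+p\sum_iT_i.
\end{equation}

Suppose that $\ell\le d$, and put $q:=\frac1d\sum_ip_i\in[0,1]$. The AM--GM inequality, with $d-\ell$ factors equal to $1$, gives $R\le(1-\eta)\lc(1-q)^d$. The function $t\mapsto(d^2t-1)(1-t)^d$ has derivative $d(d+1)(1-t)^{d-1}(1-td)$. Its maximum on $[0,1]$ is thus attained at $t=1/d$, and equals $(d-1)^{d+1}/d^d=1/\lc$. Hence $(d^2q-1)R\le1-\eta$, and by Cauchy--Schwarz and $R\le4$,
\begin{equation}\label{eq:contr}
p\Bigl(\sum_i\sqrt{p_i}\Bigr)^2\le\frac{d^2qR}{1+R}\le1-\frac\eta{1+R}\le\Bigl(1-\frac\eta{10}\Bigr)^2.
\end{equation}

We claim that every pair with $\ell\le d$ satisfies $T\le1+K\sqrt p$, where $K:=10d\sqrt{\lc}/\eta$. By induction on $|W|$ we may assume this for the pairs $(W_i,u_i)$, if there are any. Then \eqref{eq:T} and \eqref{eq:contr} give
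$$
T\le1+pd+Kp\sum_i\sqrt{p_i}\le1+\sqrt p\,\Bigl(d\sqrt{\lc}+K\Bigl(1-\frac\eta{10}\Bigr)\Bigr)=1+K\sqrt p,
$$
as claimed. By \eqref{eq:num}, every such pair has $T\le1+10d\lc/\eta\le81/\eta$.

Finally, take $W=U$ and any $v\in U$, so that $\ell\le\Delta$. We have $\partial_v\log Z_U=\partial_vL=1/(x_v+e^\Lambda)$ with $\Lambda\ge0$, and one more differentiation gives
$$
\sum_{u\in U}|\partial_u\partial_v\log Z_U|\le1+\sum_iT_i\le\frac{81(\Delta+1)}\eta\le\frac{1296}{\eta\lc}.
$$
The operator norm of a symmetric matrix is at most its largest absolute row sum, and the lemma follows.
\end{proof}

\end{document}
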